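\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[inner=3cm,outer=3cm]{geometry}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\operatorname{E}}
\renewcommand{\P}{\operatorname{P}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[A Komlós--Major--Tusnády theorem for Breuer--Major sums]{Gaussian couplings on Dirichlet structures and a Komlós--Major--Tusnády theorem for Breuer--Major sums}
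\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that partial sums of a non-linear function of a stationary Gaussian sequence can be coupled with a Gaussian process as accurately as sums of independent variables. The error is of exact order $\log n$ for every non-constant bounded measurable function, and is $o(n^{1/p})$ for every function in $L^p$, $p>2$. We assume that the spectral density is bounded and has at most finitely many zeros, of finite order. No smoothness of the function, no mixing and no rate of decay of correlations is needed. The main tool is a carré du champ inequality which controls a Gaussian coupling in every direction of a Hilbert space, uniformly in the dimension and the covariance. As a consequence, we obtain the optimal rates in the functional Breuer--Major theorem for the uniform norm.
\end{abstract}
\maketitle

\section{Introduction}

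Let $X$ be a stationary sequence of standard Gaussian variables and $\varphi$ a centered function. The Breuer--Major theorem \cite{BM} gives conditions under which
\[
S_k=\varphi(X_1)+\dots+\varphi(X_k)
\]
is asymptotically Gaussian. Convergence of the whole path was proved in \cite{NN} for $\varphi\in L^p$, $p>2$; see \cite{MPZ,MZ} for recent work on $p=2$. We ask how close this path is to a Gaussian one.

For independent summands the answer is classical. By the theorems of Komlós, Major and Tusnády \cite{KMT,Maj}, the first $n$ partial sums can be kept within $O(\log n)$ of a Gaussian random walk if the summands have an exponential moment, and within $o(n^{1/p})$ if they have a moment of order $p>2$. Both rates are optimal.

For dependent Gaussian sequences, Bourguin and Campese \cite{BC} approached the problem through a Hilbert-valued Malliavin--Stein method. They bounded a smooth distance $d_2$ by the Hilbert--Schmidt norm of $\Gamma(F,-L^{-1}F)-S$, where $S$ is the target covariance, and deduced rates in $L^2([0,1])$ for Hermite polynomials. It was later shown in \cite{BBCP} that $d_2$ does not metrize weak convergence in infinite dimension. Stronger smooth distances are treated in \cite{DZ,VZ}.

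In this paper we reach the rates of the independent case. Suppose that the spectral density $f$ of $X$ satisfies
\begin{equation}\label{H}
|\theta(e^{\mathrm i\omega})|^2\le f(\omega)\le\Lambda\qquad\text{for almost every }\omega,
\end{equation}
for some $\Lambda<\infty$ and some non-zero real polynomial $\theta$. Our main result (Theorem~\ref{thm:main}) provides a Gaussian process $(T_k)$ with the covariance of $(S_k)$ such that, almost surely,
\begin{equation}\label{intro}
\max_{k\le n}|S_k-T_k|=
\begin{cases}
O(\log n)&\text{if $\varphi$ is bounded},\\
o(n^{1/p})&\text{if $\varphi\in L^p$, $p>2$}.
\end{cases}
\end{equation}
Apart from these size conditions, $\varphi$ is only measurable. Under \eqref{H} the correlations need not be summable and $X$ need not be strongly mixing. Decay of correlations enters only if one wants to replace $T$ by a Brownian motion, which is a comparison between two Gaussian processes. Doing so, we find that the Wasserstein distance in the functional Breuer--Major theorem, for the uniform norm, is of exact order $n^{-1/2}\log n$ for bounded $\varphi$, and is $o(n^{1/p-1/2})$ for $\varphi\in L^p$ (Corollary~\ref{cor:BM}).

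The proof uses a coupling form of the carré du champ bound, which has a free matrix parameter (Theorem~\ref{thm:flow}). One choice of this parameter shows that, for a centered Hilbert-valued $F$ with covariance $S$, there is a Gaussian $Z$ with the same covariance such that
\begin{equation}\label{introop}
\E\big(\Gamma(F,-L^{-1}F)-S\big)^2\le\beta^2S\quad\Longrightarrow\quad\cov(F-Z)\le\beta^2\Id
\end{equation}
in the sense of operators (Theorem~\ref{thm:op}). The $L^q$ form of \eqref{introop} leads to the second rate in \eqref{intro}. Another choice of the parameter, in which each frequency interacts only with comparable or lower ones, leads to the first. On Wiener chaos, \eqref{introop} also gives a fourth moment bound in the quadratic Wasserstein distance.

Earlier results attaining these rates under dependence rely on a quantitative decay of that dependence. Berkes, Liu and Wu \cite{BLW} obtained $o(n^{1/p})$ for functions of independent innovations, and Merlevède and Rio \cite{MR} obtained $O(\log n)$ for bounded functions of geometrically ergodic Markov chains. The strongest result of the first kind known to us is that of Li and Wu \cite{LW}, who assume $\sum_j|j|^{1/2-1/p}\delta_{j,p}<\infty$ for the physical dependence coefficients $\delta_{j,p}$. They show that this exponent cannot be lowered, even for sums having exactly the covariance of Brownian motion. By \eqref{intro}, there is no such obstruction for Breuer--Major sums under \eqref{H}.

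Several ideas used below come from elsewhere. Transport along a Gaussian interpolation, with a velocity estimated by a Stein kernel, is due to Ledoux, Nourdin and Peccati \cite{LNP}. Stein kernels were used for strong embeddings by Chatterjee \cite{Cha}; see also \cite{LA}. The matrix equation behind \eqref{introop} is familiar from the Wasserstein geometry of Gaussian laws \cite{Tak}, and our frequency splitting is a paraproduct in the sense of Bony \cite{Bony}. The conditional use of Sakhanenko's theorem follows \cite{BLW}. The gain of integrability under conditioning was exploited in \cite{MPZ}.

Section~\ref{sec:pre} collects the tools, and Section~\ref{sec:abs} contains the abstract coupling bounds. Section~\ref{sec:cond} applies them to conditionally Gaussian sequences with smooth coefficients. In Section~\ref{sec:BM} we state the main theorem and reduce it to that case.

\section{Preliminaries}\label{sec:pre}

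We write $|\cdot|$ for Hilbert space norms and $\|F\|_q=(\E|F|^q)^{1/q}$. The \emph{Gaussian counterpart} of a centered random vector or sequence is the centered Gaussian one with the same covariance. For a sequence $x$ we put $s_k(x)=x_1+\dots+x_k$ and $\hat x(\omega)=\sum_jx_je^{-\mathrm ij\omega}$, where $\omega\in\T=\R/2\pi\Z$. The distance from $\omega$ to $0$ is $|\omega|$. Vectors of $\R^n$ are extended by zero to elements of $\ell^2(\Z)$, whose standard basis is $(e_i)$. Products of sequences are pointwise. The constants $C,c>0$ may change from line to line and never depend on $n$ or $k$.

\subsection{Couplings}

Three standard facts from \cite{Vil} will be used without comment. Couplings with a common marginal can be glued. Couplings whose marginals converge weakly have a weak limit point, and upper bounds on moments pass to the limit. Optimal couplings for a continuous non-negative cost can be chosen measurably in a parameter \cite[Corollary 5.22]{Vil}. By the last fact, the next theorem can be applied conditionally.

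\begin{theorem}[Sakhanenko \cite{S84,S85}; see also \cite{Zai}]\label{thm:sak}
Let $\zeta_1,\dots,\zeta_n$ be independent and centered, with Gaussian counterpart $Z$, and let $\Delta=\max_{k\le n}|s_k(\zeta-Z)|$.
\begin{enumerate}[(i)]
\item If $|\zeta_i|\le b$ for all $i$, there is a coupling with $\E e^{c\Delta/b}\le1+\sqrt n$, where $c$ is absolute.
\item For every $q>2$ there is a coupling with $\E\Delta^q\le C_q\sum_i\E|\zeta_i|^q$.
\end{enumerate}
\end{theorem}

We also need the superposition principle \cite[Theorem 8.2.1]{AGS}.

\begin{theorem}\label{thm:sup}
Let $(\mu_t)_{t\in[0,1]}$ be a weakly continuous curve of probability measures on $\R^n$. Let $v_t$ be a Borel vector field with $\int_0^1\!\int|v_t|^2d\mu_t\,dt<\infty$ and $\frac{d}{dt}\int h\,d\mu_t=\int\langle v_t,\nabla h\rangle d\mu_t$ for $h\in C_c^\infty(\R^n)$ and $0<t<1$. Then there is a random absolutely continuous path $(x_t)$ such that $x_t$ has law $\mu_t$ for every $t$ and $\dot x_t=v_t(x_t)$ for almost every $t$.
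\end{theorem}

\subsection{Gaussian inequalities}

Let $Y$ be a non-degenerate Gaussian vector and $G$ a locally Lipschitz map with values in a Hilbert space. Pisier's inequality \cite{Pis} gives, for $q\ge2$ and with $C$ absolute,
\begin{equation}\label{poinc}
\|G(Y)-\E G(Y)\|_q\le C\sqrt{q\,\|\cov Y\|_{\op}}\ \big\|\,\|\nabla G(Y)\|_{\HS}\big\|_q .
\end{equation}

Call a centered stationary Gaussian sequence $(\xi_i)_{i\in\Z}$ in $\R^r$ \emph{admissible} if its finite-dimensional laws are non-degenerate and its covariance $\Sigma=(\Sigma_{ij})$, $\Sigma_{ij}=\E\xi_i\xi_j^*$, is bounded on $\ell^2(\Z;\R^r)$. Then $\Sigma$ is an $r\times r$ matrix of Fourier multipliers with bounded symbols, and $\sum_j\|\Sigma_{0j}\|_{\HS}^2<\infty$.

\begin{lemma}\label{lem:ros}
Let $\xi$ be admissible and let $y_i\ge0$ be a function of $\xi_i$. For every $s\ge1$,
\[
\Big\|\sum_iy_i\Big\|_s\le C_{s,\xi}\Big(\sum_i\E y_i+\big\|\sup_iy_i\big\|_s\Big).
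\]
\end{lemma}

\begin{proof}
We may assume that the sum is finite and $0<\mu=\sum\E y_i<\infty$. Choose $\kappa\ge1$ with $\Sigma\le\kappa\operatorname{diag}(\Sigma_{ii})$. By \cite[Theorem 1]{CDP}, $\E\prod g_i(\xi_i)\le\prod\|g_i(\xi_i)\|_\kappa$ for all $g_i\ge0$. Hence, for $\lambda,b>0$,
\[
\E\exp\Big(\lambda\sum_i(y_i\wedge b)\Big)\le\exp\Big(\frac{\mu}{\kappa b}(e^{\kappa\lambda b}-1)\Big).
\]
Given $t>0$, take $b=t/(2s\kappa)$ and $e^{\kappa\lambda b}=1+t/\mu$. Markov's inequality yields
\[
\P\Big(\sum y_i>t\Big)\le\P\big(2s\kappa\max y_i>t\big)+e^{2s}(1+t/\mu)^{-2s}.
\]
Integrate this against $st^{s-1}dt$.
\end{proof}

\subsection{Stein kernels and Dirichlet structures}

Let $F$ be a centered square integrable vector in a Euclidean space. An integrable symmetric random matrix $\tau$, defined on the same probability space, is a \emph{Stein kernel} of $F$ if
\[
\E\langle F,\nabla h(F)\rangle=\E\langle\tau,\nabla^2h(F)\rangle_{\HS},\qquad h\in C_c^\infty .
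\]
If $F$ takes values in a separable Hilbert space $K$, we ask that $\Pi\tau\Pi$ be a Stein kernel of $\Pi F$ for each orthogonal projection $\Pi$ of finite rank. On a Dirichlet structure as in \cite[Section 2.3]{BC}, integration by parts and the chain rule show that $\tau=\Gamma(F,-L^{-1}F)$ is a Stein kernel of every centered $F$ in the Dirichlet domain. This is the only property of the structure that we use.

\section{Coupling with Hilbert-valued Gaussians}\label{sec:abs}

In this section $F$ is centered, with covariance $S$, Stein kernel $\tau$ and Gaussian counterpart $Z$. We put $M=\tau-S$.

\subsection{An operator carré du champ bound}

A Hessian only sees the symmetric part of a matrix. This leaves some freedom in the way the law of $F$ is moved to that of $Z$.

\begin{theorem}\label{thm:flow}
Let $F$ take values in $\R^n$, and let $R$ be a square integrable random matrix with
\begin{equation}\label{lyap}
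RS+SR^*=2M.
\end{equation}
Let $N$ be a copy of $Z$ independent of $(F,\tau,R)$. Then there is a coupling of $F$ and $Z$ such that, for all convex $\Psi\ge0$ simultaneously,
\[
\E\Psi(F-Z)\le\E\Psi(RN).
\]
\end{theorem}

\begin{proof}
Put $F_t=\sqrt{1-t^2}\,F+tN$ and let $h\in C_c^\infty$. The Stein identities for $F$ and $N$ give
\[
\frac{d}{dt}\E h(F_t)=-t\E\langle M,\nabla^2h(F_t)\rangle_{\HS}.
\]
Integrating by parts in $N$ and using \eqref{lyap}, we also have
\[
\E\langle RN,\nabla h(F_t)\rangle=t\E\langle RS,\nabla^2h(F_t)\rangle_{\HS}=t\E\langle M,\nabla^2h(F_t)\rangle_{\HS}.
\]
So Theorem~\ref{thm:sup} applies to the laws of $F_t$, with $v_t(x)=-\E(RN\mid F_t=x)$. The endpoints $(x_0,x_1)$ form a coupling of $F$ and $Z$. By Jensen's inequality, used twice,
\[
\E\Psi(x_0-x_1)\le\int_0^1\E\Psi(-v_t(F_t))\,dt\le\E\Psi(RN).\qedhere
\]
\end{proof}

The choice $R=MS^{-1}$ gives bounds of the type found in \cite{LNP}, which deteriorate when $S$ has small eigenvalues. The symmetric solution of \eqref{lyap} avoids this.

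\begin{theorem}\label{thm:op}
Let $F$ take values in a separable Hilbert space $K$. Suppose that, for some $q\ge2$ and $\alpha,\beta\ge0$,
\begin{equation}\label{hyp}
\|Mu\|_q^2\le\beta^2\big(\langle Su,u\rangle+\alpha^2|u|^2\big),\qquad u\in K.
\end{equation}
Then there is a coupling such that
\[
\|\langle F-Z,u\rangle\|_q\le\sqrt{q-1}\,(\beta+2\alpha)\,|u|,\qquad u\in K.
\]
\end{theorem}

\begin{proof}
Assume first that $\dim K<\infty$, $\alpha=0$ and $S$ is invertible. Then $R=2\int_0^\infty e^{-tS}Me^{-tS}dt$ solves \eqref{lyap}. For every $v$ we have $\int_0^\infty|S^{1/2}e^{-tS}v|^2dt=|v|^2/2$. Testing $S^{1/2}Ru$ against unit vectors and using Cauchy--Schwarz, we get
\[
|S^{1/2}Ru|^2\le2\int_0^\infty|Me^{-tS}u|^2dt.
\]
Minkowski's inequality in $L^{q/2}$ and \eqref{hyp} give
\[
\|S^{1/2}Ru\|_q^2\le2\beta^2\int_0^\infty|S^{1/2}e^{-tS}u|^2dt=\beta^2|u|^2 .
\]
Given $R$, the variable $\langle RN,u\rangle$ is centered Gaussian with variance $|S^{1/2}Ru|^2$. A standard Gaussian has $L^q$ norm at most $\sqrt{q-1}$, so Theorem~\ref{thm:flow} proves the claim.

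If $\dim K<\infty$ and $\alpha>0$, apply this to $F+\alpha\eta$, with $\eta$ an independent standard Gaussian vector. Its Stein kernel is $\tau+\alpha^2\Id$ and its covariance is $S+\alpha^2\Id$. Removing the noise on both sides costs $2\alpha\sqrt{q-1}\,|u|$. Finally, \eqref{hyp} is preserved under projections and when $\alpha$ increases. The general case follows by taking weak limits.
\end{proof}

For $q=2$ and $\alpha=0$ this is \eqref{introop}.

\subsection{Fourth moment bounds in every direction}

The following consequence is not needed later. We use the notation of \cite[Section 4]{BC}.

\begin{corollary}
Let $F=I_m(g)$, where $m\ge2$ and $g\in\mathfrak H^{\odot m}\otimes K$. Let $\lambda_j$ be the eigenvalues of $S$, and put
\[
\iota=\max_{1\le l<m}\ \sup\big\{|g\otimes_lh|:\ h\in\mathfrak H^{\otimes l},\ |h|\le1\big\}.
\]
Then $\iota^4\le\E|F|^4-\E|Z|^4$, and there is a coupling with
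\[
\cov(F-Z)\le C_m\iota^2\Id,\qquad\E|F-Z|^2\le C_m\sum_j\min(\lambda_j,\iota^2).
\]
\end{corollary}

\begin{proof}
Put $g_u=\langle g,u\rangle_K$. Summing the contraction formula \cite[Lemma 6.2.1]{NP} over a basis of $K$ gives
\[
\E|Mu|^2\le C_m\sum_{l=1}^{m-1}|g\otimes_lg_u|^2\le C_m\iota^2|g_u|^2\le C_m\iota^2\langle Su,u\rangle .
\]
Theorem~\ref{thm:op} yields the operator bound. Since also $\cov(F-Z)\le4S$, the second bound follows by taking the trace in an eigenbasis of $S$. For the operator $Ah=g\otimes_lh$ one has $\|A\|_{\op}^4\le\|AA^*\|_{\HS}^2=|g\otimes_lg|^2$. The last quantity is at most $\E|F|^4-\E|Z|^4$, by the identity in the proof of \cite[Lemma 4.1]{BC} summed over pairs of basis vectors.
\end{proof}

The quantity $\iota$ is a Hilbert-valued analogue of the directional influences of \cite{HMP}.

\section{Conditionally Gaussian structures}\label{sec:cond}

Let $\xi$ be admissible, and let $(\eta_i)$ be independent standard Gaussians, independent of $\xi$. We consider
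\begin{equation}\label{U}
U_i=\psi_i(\xi_i)+\sigma_i(\xi_i)\eta_i ,
\end{equation}
where $\psi_i$ is $C^2$, $\E\psi_i(\xi_i)=0$, $\sigma_i$ is Lipschitz, and each function
\[
D_i=|\nabla\psi_i|+\|\nabla^2\psi_i\|_{\HS}+|\sigma_i|+|\nabla\sigma_i|
\]
is bounded. We assume throughout the section that, for some $c_0>0$ and all finitely supported $x$,
\begin{equation}\label{low}
\var\Big(\sum_ix_iU_i\Big)\ge c_0|x|^2 .
\end{equation}
The Gaussian counterpart of $U$ is denoted by $Z$. A function with index $i$ is evaluated at $\xi_i$ unless stated otherwise.

\subsection{The Stein kernel}

Define
\begin{align}
\chi_i(x)&=\int_0^1\E\nabla\psi_i\big(tx+\sqrt{1-t^2}\,\xi_0\big)dt,\notag\\
\tau_{ij}&=\delta_{ij}\sigma_i^2+\chi_i^*\Sigma_{ij}(\nabla\psi_j+\eta_j\nabla\sigma_j).\label{tau}
\end{align}
Then $\E\chi_i=\E\nabla\psi_i$. By Jensen's inequality, the $L^s$ norms of $\chi_i$ and $\nabla\chi_i$ are at most that of $D_i$, for $1\le s\le\infty$.

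Recall the Gaussian covariance identity
\[
\cov(g(\xi),h(\xi))=\int_0^1\E\big\langle\nabla g(t\xi+\sqrt{1-t^2}\,\xi'),\Sigma\nabla h(\xi)\big\rangle dt,
\]
where $\xi'$ is an independent copy of $\xi$. Together with integration by parts in $\eta_i$, it gives $\E U_ih(U)=\sum_j\E\tau_{ij}\partial_jh(U)$ for smooth $h$ with bounded gradient, depending on finitely many coordinates. Thus $\E\tau_{ij}=\E U_iU_j$, and the symmetric part of $(\tau_{ij})_{1\le i,j\le n}$ is a Stein kernel of $(U_1,\dots,U_n)$. We write $M$ for the symmetric part of $\tau-\E\tau$.

\subsection{A logarithmic bound}

\begin{proposition}\label{prop:log}
Suppose that $\psi_i=\psi$ and $\sigma_i=\sigma$ for all $i\in\Z$. Then there is a coupling such that
\[
\|s_k(U-Z)\|_q\le Cq\qquad\text{for all }k\ge1\text{ and }q\ge4+\log k,
\]
where $C$ does not depend on $k$ or $q$.
\end{proposition}

\begin{proof}
All constants in this proof are independent of $q$.

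\emph{Step 1: concentration of the kernel.} Let $A$ be a finitely supported deterministic matrix, $M(A)=\sum A_{ab}M_{ab}$, and $B$ the block matrix $B_{ab}=A_{ab}\Sigma_{ab}$. Let $\mathbf 1_l$ be the constant sequence equal to the $l$th basis vector of $\R^r$, and set
\[
[A]=|(A_{aa})_a|+\|B\|_{\HS}+\sum_{l=1}^r\big(|B\mathbf 1_l|+|B^*\mathbf 1_l|\big).
\]
We claim that
\begin{equation}\label{conc}
\|M(A)\|_q\le C\sqrt q\,[A]+Cq\|B\|_{\op}.
\end{equation}
The right side is unchanged when $A$ is transposed. It therefore suffices to bound the fluctuation of
\[
\sum_{a,b}A_{ab}\tau_{ab}=\sum_aA_{aa}\sigma_a^2+\langle\chi,B\nabla\psi\rangle+\langle B^*\chi,\eta\nabla\sigma\rangle .
\]
Apply \eqref{poinc} to the first two terms, and note that the third is centered Gaussian given $\xi$. This bounds the $L^q$ norm of the fluctuation by
\[
C\sqrt q\,\big([A]+\|B\nabla\psi\|_q+\|B^*\chi\|_q\big).
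\]
The sequence $\E\chi$ is constant, so $|B^*\E\chi|\le C[A]$. By \eqref{poinc}, the variable $|B^*(\chi-\E\chi)|$ has second moment at most $C\|B\|_{\HS}^2$. It is also a $C\|B\|_{\op}$-Lipschitz function of $\xi$. A second use of \eqref{poinc} gives $\|B^*\chi\|_q\le C[A]+C\sqrt q\|B\|_{\op}$. The same holds for $B\nabla\psi$, and \eqref{conc} follows.

For $A=x\otimes y$ we have $[A]+\|B\|_{\op}\le C|x||y|$. By continuity, $M(A)$ and \eqref{conc} extend to all $A=\sum_jx_j\otimes y_j$ with $x_j,y_j\in\ell^2(\Z)$ and $\sum|x_j||y_j|<\infty$.

\emph{Step 2: the coupling.} For $j\ge0$, let $P_j$ be the projection of $\ell^2(\Z)$ onto the frequencies $|\omega|\le\pi2^{-j}$. Thus $P_0=\Id$ and $|P_je_a|^2=2^{-j}$. Put $Q_j=P_j-P_{j+1}$ and $\bar P_j=P_j+P_{j+1}$. Fix $n$ and define
\[
\mathcal T_{ab}=\sum_{j\ge0}M(Q_je_a\otimes\bar P_je_b),\qquad1\le a,b\le n.
\]
Since $M$ is symmetric,
\[
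\mathcal T_{ab}+\mathcal T_{ba}=2\sum_{j\ge0}\big(M(P_je_a\otimes P_je_b)-M(P_{j+1}e_a\otimes P_{j+1}e_b)\big)=2M_{ab}.
\]
So $R=\mathcal TS^{-1}$ solves \eqref{lyap}, where $S$ is the covariance of $(U_1,\dots,U_n)$. Put $V=S^{-1}N$. This Gaussian vector is independent of $M$, and $\cov V\le c_0^{-1}\Id$ by \eqref{low}. Theorem~\ref{thm:flow} gives one coupling such that, for all $h\in\R^n$ and $q\ge2$,
\begin{equation}\label{A}
\|\langle h,U-Z\rangle\|_q\le\|M(A)\|_q,\qquad A=\sum_{j\ge0}Q_jh\otimes\bar P_jV .
\end{equation}

Fix $k\le n$ and $q\ge4+\log k$, and put $L=\lceil q\rceil$. Take $h=0$ if $k\le2L$, and $h=1_{[1,k-L+1]}*L^{-1}1_{[0,L-1]}$ otherwise. Then $h$ is supported in $[1,k]$ and
\begin{equation}\label{h}
|1_{[1,k]}-h|^2\le2L,\qquad|\hat h(\omega)|\le C\min\big(k,\ |\omega|^{-1},\ L^{-1}|\omega|^{-2}\big).
\end{equation}
By \eqref{poinc} and conditioning on $\xi$, we have $\|\langle x,U\rangle\|_q\le C\sqrt q|x|$ for every $x$, and the same holds for $Z$. Hence $1_{[1,k]}-h$ contributes at most $Cq$. In view of \eqref{A}, and of \eqref{conc} applied conditionally on $V$, it remains to prove
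\begin{equation}\label{goal}
\big\|[A]\big\|_q\le C\sqrt q\qquad\text{and}\qquad\big\|\,\|B\|_{\op}\big\|_q\le C .
\end{equation}

\emph{Step 3: the first bound in \eqref{goal}.} Let $T_1,T_2$ be Fourier multipliers with symbols bounded by one, and set
\[
\Phi y=\sum_{j\ge0}(T_1Q_jh)(T_2\bar P_jy).
\]
On the Fourier side, $\Phi$ is an integral operator whose kernel at $(\omega,\omega')$ is bounded by
\[
C\,|\hat h(\omega-\omega')|\,1_{\{|\omega'|\le2|\omega-\omega'|\}} .
\]
Where the indicator is non-zero, $|\omega|+|\omega'|\le5|\omega-\omega'|$. So the kernel is at most $C/(|\omega|+|\omega'|)$, and Hilbert's inequality gives $\|\Phi\|_{\op}\le C$. Moreover,
\[
\|\Phi\|_{\HS}^2\le C\int_\T|\omega|\min(k,|\omega|^{-1})^2d\omega\le C(1+\log k)\le Cq .
\]
By \eqref{poinc}, applied to $|\Phi V|$,
\begin{equation}\label{Phi}
\|\Phi V\|_q\le C\|\Phi\|_{\HS}+C\sqrt q\,\|\Phi\|_{\op}\le C\sqrt q .
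\end{equation}

Each diagonal $(A_{a,a+m})_a$ has the form $\Phi V$, with $T_1=\Id$ and $T_2$ a shift. Since
\[
\|B\|_{\HS}^2=\sum_m\|\Sigma_{0m}\|_{\HS}^2\,|(A_{a,a+m})_a|^2,
\]
\eqref{Phi} and Minkowski's inequality control the first two terms of $[A]$. Up to a constant factor, each of the $r$ components of $B\mathbf 1_l$ also has the form $\Phi V$, with $T_2$ an entry of $\Sigma$. The same is true of $B^*\mathbf 1_l$, with $T_1$ an entry of $\Sigma$. This proves the first bound.

\emph{Step 4: the second bound in \eqref{goal}.} Write $B=\sum_jY_j\operatorname{diag}(\bar P_jV)$, where $Y_j=\operatorname{diag}(Q_jh)\Sigma$. Put $\mu_j=\min(1,2^j/L)$. By \eqref{h}, $|\hat h|\le C2^j\mu_j$ on the frequencies of $Q_j$. Therefore
\[
\|Y_j\|_{\op}\le C\sup_a|(Q_jh)_a|\le C\mu_j,\qquad\|Y_j\|_{\HS}^2\le C|Q_jh|^2\le C2^j\mu_j^2 .
\]
For any block matrix $Y$ with block columns $Y^{(b)}$ and any scalar sequence $w$,
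\[
\|Y\operatorname{diag}(w)\|_{\op}^q\le\|Y\|_{\op}^{q-2}\sum_b\|Y^{(b)}\|_{\HS}^2|w_b|^q .
\]
This follows from Hölder's inequality applied to $\sum_bw_b^2|(Y^*x)_b|^2$ with $|x|=1$, because $|(Y^*x)_b|\le\|Y^{(b)}\|_{\HS}$. Each coordinate of $\bar P_jV$ is Gaussian with variance at most $C2^{-j}$. Hence
\[
\big\|\,\|B\|_{\op}\big\|_q\le C\sqrt q\sum_{j\ge0}\mu_j2^{j/q-j/2}\le C\sqrt q\,L^{1/q-1/2}\le C .
\]
This proves \eqref{goal}, and so the assertion for $k\le n$. Finally let $n\to\infty$ and take a weak limit of the couplings.
\end{proof}

\subsection{A polynomial bound}

For unbounded $\varphi$ we will truncate at a level that depends on the position. The next result covers the non-stationary sequences obtained in this way.

\begin{proposition}\label{prop:pol}
Suppose that, for some $a>0$, $t>2$ and $m\in\R^r$, and all $i\ge1$,
\[
\sup D_i\le Ci^a,\qquad\E D_i^t\le C,\qquad\sum_{j\ge1}|\E\nabla\psi_j-m|^2<\infty .
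\]
Then for all $a'>a$ and $q\ge2$ there is a coupling with $\|s_k(U-Z)\|_q\le Ck^{a'}$ for all $k\ge1$.
\end{proposition}

\begin{proof}
Constants may now depend on $q$ and $a'$. We may assume that $a'=a+2\varepsilon$ with $\varepsilon<1/2$, and decrease $t$ so that $at\le2(a+\varepsilon)$. Fix $n$ and put $w_i=i^{-a-\varepsilon}1_{[1,n]}(i)$. Let $K$ be $\R^n$ with the Hilbert norm
\[
|x|_K^2=\int_\T|\widehat{wx}(\omega)|^2|\omega|^{2\varepsilon-1}d\omega .
\]
Note that $|e_i|_K=Cw_i$. By Abel summation, the Fourier transform of $i^{a+\varepsilon}1_{[1,k]}(i)$ is bounded by $Ck^{a+\varepsilon}\min(k,|\omega|^{-1})$. Parseval's identity and Cauchy--Schwarz then give
\begin{equation}\label{dual}
|s_k(x)|\le Ck^{a'}|x|_K,\qquad k\le n .
\end{equation}

Regard $F=(U_1,\dots,U_n)$ as an element of $K$. For $u\in K$, put $z_i=\langle u,e_i\rangle_K$. Then $|z_i|\le Cw_i|u|_K$, and $c_0|z|^2\le\var\langle F,u\rangle_K$ by \eqref{low}. The centered Stein kernel of $F$ in $K$ maps $u$ to $Mz$. We will show that
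\begin{equation}\label{Mz}
\big\|\,|Mz|_K\big\|_q\le C(|z|+|u|_K).
\end{equation}
This is \eqref{hyp} with bounded $\alpha$ and $\beta$. Theorem~\ref{thm:op}, \eqref{dual} and a weak limit in $n$ then finish the proof. All indices below run over $[1,n]$.

\emph{Step 1.} For $\phi\in\{\chi,\nabla\psi\}$ let $A_j^\phi=\sum_ie_i\otimes\Sigma_{ji}\phi_i\in K\otimes\R^r$. We claim that every moment of $A_j^\phi$ is bounded uniformly in $j$ and $n$. The squared Hilbert--Schmidt norm of its gradient is at most $C\sum_iw_i^2i^{2a}\|\Sigma_{ji}\|_{\HS}^2\le C$. By \eqref{poinc}, only the mean has to be estimated.

Replacing each $\E\phi_i$ by $m$ changes the mean by at most $C\sum_i\|\Sigma_{ji}\|_{\HS}|\E\phi_i-m|\le C$. Each component $x$ of the sequence $(\Sigma_{ji}m)_{i\in\Z}$ has a bounded Fourier transform, so $\sup|\widehat{wx}|\le C\int_\T|\hat w|$. Since $w=\sum_l(w_l-w_{l+1})1_{[1,l]}$, the $L^1$ bound for the Dirichlet kernel gives
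\[
\int_\T|\hat w|\le C\sum_l(w_l-w_{l+1})\log(l+1)\le C .
\]
As $|\omega|^{2\varepsilon-1}$ is integrable, the claim follows.

\emph{Step 2.} By \eqref{tau}, $Mz$ is a fixed linear combination of the centered versions of
\[
\sum_ie_iz_i\sigma_i^2\qquad\text{and}\qquad\sum_{i,j}e_i\,\phi_i^*\Sigma_{ij}\phi'_j\,z_j ,
\]
where $(\phi,\phi')$ is $(\chi,\nabla\psi)$, $(\nabla\psi,\chi)$, $(\chi,\eta\nabla\sigma)$ or $(\eta\nabla\sigma,\chi)$. Apply \eqref{poinc} in $\xi$ to the terms without $\eta$, and in $\eta$, conditionally on $\xi$, to the other two. Put
\[
y_j=D_j+|\chi_j|+\|\nabla\chi_j\|_{\HS},\qquad A_j=1+|A_j^\chi|+|A_j^{\nabla\psi}| ,
\]
and note that $w_iy_i\le C$. The squared Hilbert--Schmidt norms of the gradients are bounded as follows.
\begin{itemize}
\item[-] The diagonal term gives at most $C\sum_iw_i^2z_i^2y_i^4\le C\sum_iz_i^2y_i^2$.
\item[-] Differentiating $\phi$ gives at most $C\sum_iw_i^2y_i^2|(\Sigma(z\phi'))_i|^2\le C\sum_jz_j^2y_j^2$.
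\item[-] Differentiating $\phi'$ gives at most $C\sum_jz_j^2y_j^2A_j^2$.
\end{itemize}
In the last two cases the factor that is not differentiated is $\chi$ or $\nabla\psi$. By Young's inequality,
\[
\big\|\,|Mz|_K\big\|_q^2\le C\Big\|\sum_jz_j^2y_j^t\Big\|_{q/2}+C\Big\|\sum_jz_j^2A_j^{2t/(t-2)}\Big\|_{q/2}.
\]
The second term is at most $C|z|^2$ by Step 1. For the first, we have $\E y_j^t\le C$ and $z_j^2y_j^t\le Cw_j^2j^{at}|u|_K^2\le C|u|_K^2$. Lemma~\ref{lem:ros} bounds it by $C(|z|^2+|u|_K^2)$. This proves \eqref{Mz}.
\end{proof}

\section{Optimal rates in the functional Breuer--Major theorem}\label{sec:BM}

Let $X=(X_i)_{i\in\Z}$ be a centered stationary Gaussian sequence with
\[
\rho(k)=\E X_0X_k=\frac1{2\pi}\int_\T e^{\mathrm ik\omega}f(\omega)\,d\omega,\qquad\rho(0)=1 .
\]
Let $\gamma$ be the standard Gaussian measure, and let $\varphi=\sum_{m\ge1}\varphi_mH_m\in L^2(\gamma)$ be centered. We assume that $\varphi$ is not linear, since otherwise the sums are already Gaussian. Denote by $G$ the Gaussian counterpart of $(\varphi(X_i))_{i\ge1}$, and put
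\[
S_k=\sum_{i=1}^k\varphi(X_i),\qquad T_k=s_k(G),\qquad\Delta_n=\max_{k\le n}|S_k-T_k| .
\]

\begin{theorem}\label{thm:main}
Assume \eqref{H}.
\begin{enumerate}[(i)]
\item If $\varphi$ is bounded, there is a coupling of $X$ and $G$ such that
\[
\P(\Delta_n>C\log n+x)\le Ce^{-cx}\qquad\text{for all }n\ge2,\ x\ge0 .
\]
In particular $\Delta_n=O(\log n)$ almost surely. Conversely, under every coupling, $\liminf_n\Delta_n/\log n>0$ almost surely.
\item If $\varphi\in L^p(\gamma)$ with $2<p<\infty$, there is a coupling such that $n^{-1/p}\Delta_n\to0$ almost surely and in $L^p$.
\end{enumerate}
\end{theorem}

Let $\mathcal V_n\in C([0,1])$ be the polygonal line through the points $(k/n,S_k/\sqrt n)$, and let $W$ be a standard Brownian motion. We write $\mathcal W_s$ and $d_{\mathrm P}$ for the Wasserstein distance of order $s$ and the Prokhorov distance, both for the uniform norm.

\begin{corollary}\label{cor:BM}
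Assume \eqref{H}, let $m_0$ be the Hermite rank of $\varphi$, and suppose that $\sum_{|k|>n}|\rho(k)|^{m_0}=O(n^{-\alpha})$. Put $\sigma_\infty^2=\sum_mm!\,\varphi_m^2\sum_k\rho(k)^m$.
\begin{enumerate}[(i)]
\item If $\varphi$ is bounded and $\alpha\ge1/2$, then Theorem~\ref{thm:main}(i) holds with $\sigma_\infty W_k$ in place of $T_k$. For every $1\le s<\infty$,
\[
\mathcal W_s(\mathcal V_n,\sigma_\infty W)\asymp d_{\mathrm P}(\mathcal V_n,\sigma_\infty W)\asymp\frac{\log n}{\sqrt n}.
\]
\item If $\varphi\in L^p(\gamma)$, $2<p<\infty$, and $\alpha>1/2-1/p$, then Theorem~\ref{thm:main}(ii) holds with $\sigma_\infty W_k$ in place of $T_k$. Moreover,
\[
\mathcal W_p(\mathcal V_n,\sigma_\infty W)=o\big(n^{\frac1p-\frac12}\big),\qquad d_{\mathrm P}(\mathcal V_n,\sigma_\infty W)=o\big(n^{-\frac{p-2}{2p+2}}\big).
\]
\end{enumerate}
\end{corollary}

\begin{remark}\hfill
\begin{enumerate}[(i)]
\item Condition \eqref{H} holds whenever $f$ is bounded away from $0$ and $\infty$. If such an $f$ has a jump, then $\rho\notin\ell^1$ and $X$ is not strongly mixing \cite{IR}. The condition also holds whenever $\rho$ decays exponentially, for fractional Gaussian noise with $H\le1/2$, and for the normalized second-order increments of every fractional Brownian motion.
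\item The upper bound in \eqref{H} cannot be dropped. Take fractional Gaussian noise with $H>1/2$ and $\varphi(x)=x+x^2-1$. Then $\var S_n\le3n^{2H}$, while
\[
\E S_n^3\ge6\sum_{i=1}^n\Big(\sum_{j=1}^n\rho(i-j)\Big)^2\ge6n^{4H-1}.
\]
By hypercontractivity, $\E S_n^3=\E(S_n^3-T_n^3)\le Cn^{2H}\|S_n-T_n\|_2$. So every coupling has $\|S_n-T_n\|_2\ge cn^{2H-1}$, and the conclusion of Theorem~\ref{thm:main}(ii) fails for large $p$.
\item We do not know whether the lower bound in \eqref{H} can be removed, or whether an exponential moment of $\varphi$ suffices for the logarithmic rate.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The spectral density of $G$ is $f_\varphi=\sum_mm!\,\varphi_m^2f^{*m}$, where convolution is taken with respect to $d\omega/2\pi$. For $m\ge2$, the function $(|\theta|^2)^{*m}$ is continuous and strictly positive. As $\varphi$ is not linear,
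\begin{equation}\label{flow}
f_\varphi\ge c_0>0 .
\end{equation}

\emph{Step 1: independent noise in blocks.} After dividing $\theta$ by $2$ and by a monomial, we may assume that $\theta(z)=\sum_{l=0}^d\theta_lz^l$ with $\theta_0\theta_d\ne0$, and that $f-|\theta|^2>0$ almost everywhere. Put $\theta_l=0$ for $l\notin[0,d]$. Realize $X$ as
\[
X_k=X'_k+\sum_j\theta_{k-j}\varepsilon_j ,
\]
where $X'$ is Gaussian with spectral density $f-|\theta|^2$ and $\varepsilon$ is an independent standard Gaussian white noise. Put $r=3d+1$ and, for $1\le l\le r$,
\[
\nu_{i,l}=\sum_{j=1}^{2d+1}\theta_{l-j}\,\varepsilon_{(i-1)r+j},\qquad\xi_{i,l}=X_{(i-1)r+l}-\nu_{i,l}.
\]
The noise variables used in $\nu_i$ affect only the $i$th block of $X$. So the vectors $\nu_i\in\R^r$ are i.i.d.\ and independent of $\xi$. The sequence $\xi$ is admissible, because its covariance lies between those of $X'$ and $X$.

For $l<l'$, the pair $(\nu_{1,l},\nu_{1,l'})$ is non-degenerate. Indeed, the last $\varepsilon_j$ occurring in $\nu_{1,l}$ is $\varepsilon_l$ if $l\le2d+1$, and the first is $\varepsilon_{l-d}$ if $l\ge d+1$. This shows that no $\nu_{1,l}$ vanishes, and it settles the cases $l'\le2d+1$ and $l\ge d+1$. In the remaining case the two variables involve disjoint sets of indices.

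Define the block sums $Y_i=\sum_{l=1}^r\varphi(\xi_{i,l}+\nu_{i,l})$, and let
\begin{equation}\label{psisigma}
\psi(x)=\E\sum_l\varphi(x_l+\nu_{1,l}),\qquad\sigma(x)=\Big(\var\sum_l\varphi(x_l+\nu_{1,l})\Big)^{1/2}.
\end{equation}
Put $U_i=\psi(\xi_i)+\sigma(\xi_i)\eta_i$. Given $\xi$, the sequences $Y$ and $U$ both have independent terms, with the same means and variances. Hence they have the same covariance. Their common Gaussian counterpart $Z$ is the sequence of block sums of $G$, and \eqref{low} follows from \eqref{flow}. After gluing couplings of $(Y,U)$ and $(U,Z)$, we obtain
\begin{equation}\label{three}
\Delta_n\le\max_{k\le n}|s_k(Y-U)|+\max_{k\le n}|s_k(U-Z)|+r\max_{i\le n}\big(|\varphi(X_i)|+|G_i|\big).
\end{equation}
The first term satisfies the required bounds by Lemma~\ref{lem:cond} below. So does the third: in case (i) by Gaussian tails, and in case (ii) because the maximum of $n$ identically distributed variables in $L^p$ is $o(n^{1/p})$ almost surely and in $L^p$. It remains to treat the second term.

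\emph{Step 2: bounded $\varphi$.} By Lemma~\ref{lem:reg} below, Proposition~\ref{prop:log} applies to $U$. Markov's inequality gives
\[
\P\Big(\max_{k\le n}|s_k(U-Z)|>eCq\Big)\le ne^{-q},\qquad q\ge4+\log n,
\]
which proves the upper bound in (i).

For the lower bound, let $m=\lceil\delta\log n\rceil$ and cut $[1,n]$ into $\lfloor n/m\rfloor$ intervals of length $m$ and a remainder. By \eqref{flow}, the sums of $G$ over these intervals have covariance at least $c_0m\Id$. By Anderson's inequality, the probability that all of them are at most $\sqrt{c_0m\log n}$ in absolute value is bounded by
\[
\P\big(|X_0|\le\sqrt{\log n}\big)^{\lfloor n/m\rfloor},
\]
which is summable in $n$. Outside this event, every coupling satisfies $2\Delta_n\ge\sqrt{c_0m\log n}-m\sup|\varphi|$. For small $\delta$ and large $n$, this is at least $c\log n$.

\emph{Step 3: $\varphi\in L^p(\gamma)$.} Let $p_1>p$, $|\cdot|_*$ and $\mathcal E$ be as in Lemma~\ref{lem:reg}. Choose $\delta>0$ and $a$ with $(1+\delta)/p_1<a<1/p$. Then $\mathcal E(\xi_0)$ and $U_0$ belong to $L^{1/a}$. For a large integer $i_0$, put
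\[
\lambda_i=\sqrt{2(1+\delta)\log(i+i_0)},\qquad\pi_i=\P(|\xi_0|_*>\lambda_i)\le2r(i+i_0)^{-1-\delta}.
\]
Let $\vartheta_i\colon\R^r\to[0,1]$ be smooth, equal to $1$ on $\{|x|_*\le\lambda_i\}$ and to $0$ outside $\{|x|_*\le\lambda_i+1\}$, with first and second derivatives bounded uniformly in $i$ and $i_0$. Set
\[
\tilde U_i=\vartheta_i(\xi_i)U_i-\E\vartheta_i(\xi_i)U_i,\qquad\bar U_i=U_i-\tilde U_i .
\]
Hölder's inequality and \eqref{poinc} give, with $C$ independent of $i_0$,
\begin{equation}\label{tail}
\E|\bar U_i|^s\le C\pi_i^{1-sa}\quad(1\le s\le p),\qquad\var\Big(\sum_ix_i\bar U_i\Big)\le C\sum_ix_i^2\pi_i^{1-2a}.
\end{equation}
Hence $\tilde U$ satisfies \eqref{low} once $i_0$ is large, and we fix such an $i_0$.

The sequence $\tilde U$ has the form \eqref{U}, with
\[
D_i\le C\mathcal E\,1_{\{|x|_*\le\lambda_i+1\}}\le Ci^a,\qquad|\E\nabla\psi_i(\xi_0)-\E\nabla\psi(\xi_0)|^2\le C\pi_i .
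\]
So Proposition~\ref{prop:pol} applies with $t=1/a$. Choose $a<a'<a''<1/p$ and $q>p$ with $q(a''-a')>1$. We obtain a coupling of $\tilde U$ with its Gaussian counterpart $\tilde Z$ such that $\|s_k(\tilde U-\tilde Z)\|_q\le Ck^{a'}$.

We now remove the truncation. For $1\le s\le p$, the series $\sum_ii^{-sa}\pi_i^{1-sa}$ converges. By \eqref{tail} and Lemma~\ref{lem:ros}, applied to the admissible sequence $(\xi_i,\eta_i)$,
\[
\sup_kk^{-a}|s_k(\bar U)|\le\sum_ii^{-a}|\bar U_i|\in L^p .
\]
Let $(Z,\tilde Z)$ be the Gaussian counterpart of the pair $(U,\tilde U)$. By \eqref{tail}, the Gaussian variable $s_k(Z-\tilde Z)$ has variance at most $Ck^{2a}$. After gluing, $\|s_k(\tilde U-Z)\|_q\le Ck^{a'}$, so $\sum_kk^{-qa''}\E|s_k(\tilde U-Z)|^q<\infty$. Altogether,
\[
\sup_kk^{-a''}|s_k(U-Z)|\in L^p .
\]
As $a''<1/p$, the second term in \eqref{three} is $o(n^{1/p})$ almost surely and in $L^p$.
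\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BM}]
We may assume that $\alpha\le1/2$. Since $|\E G_1G_{1+k}|\le C|\rho(k)|^{m_0}$, the density $f_\varphi$ is continuous, $f_\varphi(0)=\sigma_\infty^2$, and
\[
|f_\varphi(\omega)-\sigma_\infty^2|\le C\sum_k|\rho(k)|^{m_0}\min(1,|k||\omega|)\le C|\omega|^\alpha .
\]
By \eqref{flow}, $\sigma_\infty>0$ and $|\sqrt{f_\varphi(\omega)}-\sigma_\infty|\le C|\omega|^\alpha$. Realize $G$ by applying the multiplier $\sqrt{f_\varphi}$ to the unit increments of a two-sided Brownian motion $W$. Then
\[
\var(T_k-\sigma_\infty W_k)\le C\int_\T\min(k,|\omega|^{-1})^2|\omega|^{2\alpha}d\omega .
\]
This is $O(1+\log k)$ if $\alpha=1/2$ and $O(k^{1-2\alpha})$ if $\alpha<1/2$. Gaussian tails and gluing now transfer the upper bounds of Theorem~\ref{thm:main} to $\sigma_\infty W$.

On $[0,n]$, the path $W$ differs from its interpolation at the integers by $O(\sqrt{\log n})$, with Gaussian tails. The upper bounds on the distances follow by scaling, using $d_{\mathrm P}\le\mathcal W_p^{p/(p+1)}$ in case (ii). The lower bound argument of Step 2 applies to the increments of $\sigma_\infty W$ and is uniform over couplings. Together with Strassen's coupling theorem for $d_{\mathrm P}$, it gives the lower bounds in (i).
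\end{proof}

It remains to prove the two lemmas. We keep the notation of Step 1, and put $b_l=\var\nu_{1,l}\in(0,1)$, so that $\var\xi_{0,l}=1-b_l$.

\begin{lemma}\label{lem:reg}
Let $\varphi\in L^p(\gamma)$, $p>2$. In \eqref{psisigma}, the function $\psi$ is smooth and $\sigma$ is locally Lipschitz. There is $p_1>p$ such that, with $|x|_*=\max_l|x_l|/\sqrt{1-b_l}$ and $\mathcal E(x)=\exp(|x|_*^2/(2p_1))$,
\[
|\psi|+|\nabla\psi|+\|\nabla^2\psi\|_{\HS}+\sigma+|\nabla\sigma|\le C\mathcal E .
\]
If $\varphi$ is bounded, this holds with $\mathcal E=1$.
\end{lemma}

\begin{proof}
Fix $2<p_0<p$ and put $t=p/p_0$. A Gaussian integral shows that the density of $x_l+\nu_{1,l}$ with respect to $\gamma$ has norm $C\exp(x_l^2/(2(t-b_l)))$ in $L^{t/(t-1)}(\gamma)$. By Hölder's inequality,
\[
\ell(x):=\max_l\|\varphi(x_l+\nu_{1,l})\|_{p_0}\le C\max_l\exp\Big(\frac{x_l^2}{2(p-p_0b_l)}\Big).
\]
Since $p-p_0b_l>p(1-b_l)$, there is $p_1>p$ with $\sup_{|y-x|\le1}\ell(y)\le C\mathcal E(x)$. For bounded $\varphi$ this holds with $\mathcal E=1$.

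Put $v=\sigma^2$. The functions $\psi$ and $v+\psi^2$ are sums of terms
\[
\E\varphi(x_l+\nu_{1,l})\qquad\text{and}\qquad\E\varphi(x_l+\nu_{1,l})\varphi(x_{l'}+\nu_{1,l'}),
\]
respectively. Each term is a convolution with a non-degenerate Gaussian density in dimension one or two. Differentiating the density inserts a polynomial in $\nu_1$ into the expectation. By Hölder's inequality and $p_0>2$, the derivatives of order at most two are bounded by $C\ell$ for $\psi$, and by $C\ell^2$ for $v$.

Fix $x$, and take $J=C\mathcal E(x)^2$ such that $v\le J$ and $\|\nabla^2v\|_{\op}\le J$ on the unit ball around $x$. As $v\ge0$, Taylor's formula gives
\[
0\le v(x)-s|\nabla v(x)|+Js^2/2,\qquad0\le s\le1 .
\]
Taking $s=\sqrt{v(x)/J}$, or letting $s\downarrow0$ if $v(x)=0$, we get $|\nabla v(x)|\le\frac32\sqrt{Jv(x)}$. So $|\nabla\sqrt{v+\delta}|\le C\mathcal E$ uniformly in $\delta>0$, and we let $\delta\to0$.
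\end{proof}

\begin{lemma}\label{lem:cond}
Put $\Delta'_n=\max_{k\le n}|s_k(Y-U)|$. If $\varphi$ is bounded, there is a coupling of $Y$ and $U$ with $\E e^{c\Delta'_n}\le Cn^2$ for all $n\ge2$. If $\varphi\in L^p(\gamma)$, $p>2$, there is a coupling with $n^{-1/p}\Delta'_n\to0$ almost surely and in $L^p$.
\end{lemma}

\begin{proof}
Given $\xi$, the variables $\zeta_i=Y_i-\psi(\xi_i)$ are independent and centered, and $(\sigma(\xi_i)\eta_i)$ is their Gaussian counterpart. We couple them conditionally on $\xi$, and independently on disjoint ranges of indices.

For bounded $\varphi$, apply Theorem~\ref{thm:sak}(i) on the ranges $(n_{j-1},n_j]$, $j\ge0$, where $n_j=2^{2^j}$ and $n_{-1}=0$. If $n\ge2$ lies in the $j$th range, then
\[
\E e^{c\Delta_n'}\le\prod_{l\le j}(1+\sqrt{n_l})\le Cn_j\le Cn^2 .
\]

For $\varphi\in L^p(\gamma)$, use the ranges $I_j=[2^j,2^{j+1})$ and put $t_j=2^{j/p}$. For $i\in I_j$, write $\zeta_i=\zeta_i'+\zeta_i''$, where $\zeta_i'$ is $\zeta_i1_{\{|\zeta_i|\le t_j\}}$ minus its conditional mean. Let $\sigma_i'$ and $\sigma_i''$ be the conditional standard deviations of the two parts. They are functions of $\xi_i$, and $|\sigma(\xi_i)-\sigma_i'|\le\sigma_i''$. Decompose
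\[
Y_i-U_i=(\zeta_i'-\sigma_i'\eta_i)+\big(\zeta_i''-(\sigma(\xi_i)-\sigma_i')\eta_i\big).
\]
Let $E_j'$ and $E_j''$ be the maximal absolute partial sums of the two brackets over $I_j$. Couple $\zeta'$ with $\sigma'\eta$ by Theorem~\ref{thm:sak}(ii) with exponent $2p$. Then
\[
\sum_j\E(E_j'/t_j)^{2p}\le C\sum_j2^{-j}\E|\zeta_1|^{2p}1_{\{|\zeta_1|\le t_j\}}\le C\E|\zeta_1|^p .
\]
Doob's inequality, applied to each of the two terms in the second bracket, gives
\[
\sum_j\E(E_j''/t_j)^2\le C\sum_jt_j^{p-2}\E\zeta_1^21_{\{|\zeta_1|>t_j\}}\le C\E|\zeta_1|^p .
\]
So $E_j'$ and $E_j''$ are $o(t_j)$ almost surely, and $\|E_j'\|_p=o(t_j)$. Finally, the inequalities of Doob and Rosenthal, followed by Lemma~\ref{lem:ros}, give
\[
\E(E_j'')^p\le C\sum_{i\in I_j}\E|\zeta_i''|^p+C\E\Big(\sum_{i\in I_j}(\sigma_i'')^2\Big)^{p/2}\le Ct_j^p\E|\zeta_1|^p1_{\{|\zeta_1|>t_j\}}=o(t_j^p).
\]
Since $\Delta_n'\le\sum_{2^j\le n}(E_j'+E_j'')$ and $t_j$ grows geometrically, the lemma follows.
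\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savaré, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkhäuser, 2008.

\bibitem{BBCP} F. Bassetti, S. Bourguin, S. Campese and G. Peccati, \emph{A caveat on metrizing convergence in distribution on Hilbert spaces}, arXiv:2509.13427.

\bibitem{BLW} I. Berkes, W. Liu and W. B. Wu, \emph{Komlós--Major--Tusnády approximation under dependence}, Ann. Probab. \textbf{42} (2014), 794--817.

\bibitem{Bony} J.-M. Bony, \emph{Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires}, Ann. Sci. École Norm. Sup. \textbf{14} (1981), 209--246.

\bibitem{BC} S. Bourguin and S. Campese, \emph{Approximation of Hilbert-valued Gaussians on Dirichlet structures}, Electron. J. Probab. \textbf{25} (2020); arXiv:1905.05127.

\bibitem{BM} P. Breuer and P. Major, \emph{Central limit theorems for non-linear functionals of Gaussian fields}, J. Multivariate Anal. \textbf{13} (1983), 425--441.

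\bibitem{Cha} S. Chatterjee, \emph{A new approach to strong embeddings}, Probab. Theory Related Fields \textbf{152} (2012), 231--264.

\bibitem{CDP} W.-K. Chen, N. Dafnis and G. Paouris, \emph{Improved Hölder and reverse Hölder inequalities for Gaussian random vectors}, Adv. Math. \textbf{280} (2015), 643--689.

\bibitem{DZ} M.-C. Düker and P. Zoubouloglou, \emph{The fourth-moment theorem on Hilbert spaces}, arXiv:2509.20342.

\bibitem{HMP} R. Herry, D. Malicet and G. Poly, \emph{Limit distributions for polynomials with independent and identically distributed entries}, preprint, 2024.

\bibitem{IR} I. A. Ibragimov and Yu. A. Rozanov, \emph{Gaussian random processes}, Springer, 1978.

\bibitem{KMT} J. Komlós, P. Major and G. Tusnády, \emph{An approximation of partial sums of independent RV's and the sample DF, I and II}, Z. Wahrsch. Verw. Gebiete \textbf{32} (1975), 111--131, and \textbf{34} (1976), 33--58.

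\bibitem{LA} S. Laha and M. Austern, \emph{A novel transport divergence with applications to strong coupling inequalities and efficient concentration inequalities}, arXiv:2612.04286.

\bibitem{LNP} M. Ledoux, I. Nourdin and G. Peccati, \emph{Stein's method, logarithmic Sobolev and transport inequalities}, Geom. Funct. Anal. \textbf{25} (2015), 256--306.

\bibitem{LW} X. Li and W. B. Wu, \emph{Sharp dependence conditions for Komlós--Major--Tusnády approximation of stationary processes}, arXiv:2612.25775.

\bibitem{Maj} P. Major, \emph{The approximation of partial sums of independent RV's}, Z. Wahrsch. Verw. Gebiete \textbf{35} (1976), 213--220.

\bibitem{MPZ} P. Mansanarez, G. Poly and G. Zheng, \emph{Breuer--Major--Donsker invariance principle}, arXiv:2607.11469.

\bibitem{MR} F. Merlevède and E. Rio, \emph{Strong approximation for additive functionals of geometrically ergodic Markov chains}, Electron. J. Probab. \textbf{20} (2015).

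\bibitem{MZ} D. Milesis and G. Zheng, \emph{$L^p$ maximal inequalities for Gaussian subordination with applications to Breuer--Major--Donsker principles}, arXiv:2610.09404.

\bibitem{NN} I. Nourdin and D. Nualart, \emph{The functional Breuer--Major theorem}, Probab. Theory Related Fields \textbf{176} (2020), 203--218.

\bibitem{NP} I. Nourdin and G. Peccati, \emph{Normal approximations with Malliavin calculus}, Cambridge University Press, 2012.

\bibitem{Pis} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Lecture Notes in Math. \textbf{1206}, Springer, 1986, 167--241.

\bibitem{S84} A. I. Sakhanenko, \emph{Rate of convergence in the invariance principle for non-identically distributed variables with exponential moments}, Trudy Inst. Mat. (Novosibirsk) \textbf{3} (1984), 4--49.

\bibitem{S85} A. I. Sakhanenko, \emph{Estimates in an invariance principle}, Trudy Inst. Mat. (Novosibirsk) \textbf{5} (1985), 27--44.

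\bibitem{Tak} A. Takatsu, \emph{Wasserstein geometry of Gaussian measures}, Osaka J. Math. \textbf{48} (2011), 1005--1026.

\bibitem{VZ} A. Vidotto and G. Zheng, \emph{Functional second-order Gaussian Poincaré inequalities}, arXiv:2506.13571.

\bibitem{Vil} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\bibitem{Zai} A. Yu. Zaitsev, \emph{The accuracy of strong Gaussian approximation for sums of independent random vectors}, Russian Math. Surveys \textbf{68} (2013), 721--761.

\end{thebibliography}

\end{document}
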